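\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\title[Distinct eigenvalues of Maass forms]{On the number of distinct eigenvalues of Maass forms for congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The usual bound for multiplicities shows that a congruence subgroup of level $N$ has $\gg T\log(NT)$ distinct cuspidal Laplace eigenvalues below $\frac14+T^2$. We improve this by a power when the level is allowed to grow. For a prime $p$, the group $\Gamma_1(p)$ has $\gg T^2\log p$ distinct eigenvalues for all large $T\le p^{1/2-\varepsilon}$. The same holds for $\Gamma_0(N)$ when $p^2\mid N$, and for a family of compact arithmetic surfaces. The proof combines the Selberg trace formula with the fact that traces of diamond operators on an eigenspace are cyclotomic integers.
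\end{abstract}

\maketitle

\section{Introduction}

Let $D\ge1$ be a fixed square free integer, and let $p\ge5$ be a prime not dividing $D$. The group
$$G=(\Z/p\Z)^\times/\{\pm1\}$$
is cyclic of order $M=(p-1)/2$, and its characters are the even Dirichlet characters modulo $p$. For such a character $\chi\ne1$, denote by $E_\lambda(\chi)$ the span of the Maass newforms of weight $0$ for $\Gamma_0(Dp)$ with nebentypus $\chi$ and Laplace eigenvalue $\lambda$. Put $m_\chi(\lambda)=\dim E_\lambda(\chi)$. We always write $\lambda=\frac14+\kappa^2$, with $\kappa\ge0$ or $\kappa\in i(0,\frac12)$.

Let
$$E_\lambda=\bigoplus_{\chi^2\ne1}E_\lambda(\chi).$$
The condition $\chi^2\neq 1$ excludes all dihedral forms. For $x\in G$, the diamond operator $\langle x\rangle$ acts on $E_\lambda(\chi)$ as multiplication by $\chi(x)$. It lies in the Hecke algebra, since $\langle \ell\rangle=T_\ell^2-T_{\ell^2}$ for primes $\ell\nmid Dp$. Its trace on $E_\lambda$ is
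\begin{equation}\label{diamond}
\operatorname{tr}_\lambda\langle x\rangle=\sum_{\chi^2\ne1}m_\chi(\lambda)\chi(x).
\end{equation}

Traces of Hecke operators on a single eigenspace were expressed as residues of Dirichlet series of class numbers by Conrey--Li \cite{CL} and Li \cite{Li}. Little is known about even the simplest of these traces, the dimension. Cartier \cite{Ca} conjectured that the cuspidal spectrum of $SL_2(\Z)$ is simple. For levels which are not square free, twisting forces some multiplicity; see Str\"omberg \cite{St} and Humphries \cite{Hu}. The best known upper bound for a fixed group is $O(\kappa/\log\kappa)$; see B\'erard \cite{Be} and Sarnak \cite[\S4]{Sa2}. Sarnak \cite{Sa1} improved its constant for the modular group by means of the Kuznetsov formula.

In our setting the standard argument gives $m_\chi(\lambda)\ll p(1+|\kappa|)/\log(p+|\kappa|)$. Together with Weyl's law, it shows that an interval $[T,T+W]$, with $W$ large, contains
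\begin{equation}\label{trivial}
\gg W\log(p+T)
\end{equation}
distinct values of $\kappa$. We know of no earlier improvement in the order of magnitude of \eqref{trivial} for non-dihedral forms. In this paper the linear dependence on $W$ is replaced by a quadratic one.

Denote by $R(T,W)$ the number of distinct $\lambda$ with $T\le\kappa\le T+W$ and $E_\lambda\ne0$.

\begin{main}\label{main}
Let $0<\varepsilon<\frac12$. There are constants $C,c>0$, depending only on $D$ and $\varepsilon$, such that if $T\ge0$ and
\begin{equation}\label{range}
C\,\frac{\log(p+T)}{\log p}\le W\le p^{1/2-\varepsilon},
\end{equation}
then
$$R(T,W)\ge c\,\frac{W^2(\log p)^2}{\log(p+T)}.$$
Moreover, the same lower bound holds for the rank of the matrix $(m_\chi(\lambda))$, where $\chi^2\ne1$ and $T\le\kappa\le T+W$.
\end{main}

\begin{maincor}\label{cor}
Let $0<\varepsilon<\frac12$, and let $\Gamma$ be one of the following groups:
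\begin{enumerate}
\item $\Gamma_1(p)$;
\item $\Gamma_0(N)$, where $p^2\mid N$;
\item the group of norm one elements congruent to $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $p$ in a maximal order of a fixed indefinite quaternion division algebra over $\mathbb Q$.
\end{enumerate}
If $p$ is large, then the number of distinct eigenvalues $\lambda\le\frac14+T^2$ of cusp forms for $\Gamma$ is
$$\gg\begin{cases}
T^2\log p,& C\le T\le p^{1/2-\varepsilon},\\
Tp^{1/2-\varepsilon}/\log T,& p^{1/2-\varepsilon}\le T\le\exp(p^{1/2-\varepsilon}).
\end{cases}$$
\end{maincor}

For example, in the first range the average multiplicity of a cuspidal eigenvalue of $\Gamma_1(p)$ is $O(p^2/\log p)$, whereas the usual bound gives $O(p^2T/\log p)$. These results fall well short of Cartier's conjecture. They do not bound an individual multiplicity, they count all characters together, and they give nothing new for a fixed group as $T\to\infty$.

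The logarithm in \eqref{trivial} appears because the geometric side of the trace formula is under control only for geodesics of logarithmic length. We use no longer geodesics. Those of length $O(\log p)$ supply about $W\log p$ linear relations among the traces \eqref{diamond}, and each relation holds with an error as small as $\exp(-cW\log p)$. The traces are algebraic integers of polynomial size, and most of their conjugates satisfy the same relations. Taking the norm of a determinant then bounds the number of eigenvalues below in terms of the \emph{product} of the number of relations and the logarithm of their accuracy. This last step is modelled on the determinant arguments of transcendence theory; cf.\ Laurent \cite{La}.

Section 2 states the trace formula in the form we need. In Section 3 we select hyperbolic terms, construct test functions, and obtain the approximate relations; the outcome is Theorem \ref{relations}. Section 4 contains the determinant argument, from which Theorem \ref{main} and Corollary \ref{cor} follow. Implied constants depend at most on $D$ and $\varepsilon$.

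\section{The Selberg trace formula}

Let $g$ be an even continuous function of compact support such that
$$h(r)=\int_{-\infty}^\infty g(u)e^{iru}\,du$$
is $O((1+|r|)^{-3})$ for $|\Im r|\le1$. For an integer $t$ with $|t|\ge3$, put
$$u(t)=2\log\frac{|t|+\sqrt{t^2-4}}2,\qquad c_t(g)=g(u(t)).$$
For $|t|\le1$, put
$$c_t(g)=\frac{\sqrt{4-t^2}}\pi\int_{-\infty}^\infty\frac{g(u)\cosh(u/2)}{4\sinh^2(u/2)+4-t^2}\,du.$$
We write $\bar y$ for the inverse of $y$ modulo $p$, and $\omega(D)$ for the number of prime factors of $D$. For a positive non-square discriminant $d$, let $h_d$ be the number of proper classes of primitive forms of discriminant $d$, and let $\epsilon_d>1$ be the fundamental unit of norm one.

Newforms of level $Dp$ with nebentypus $\chi\ne1$ are twist-minimal. The next result is therefore the case $N=Dp$, $n=1$ of the trace formula of Booker, Lee and Str\"ombergsson \cite[Theorem 1.7]{BLS}, which for square free level goes back to \cite{BS}. We have rewritten their $L$-value by Dirichlet's class number formula.

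\begin{theorem}\label{stf}
For every character $\chi\ne1$ of $G$,
\begin{equation}\label{tf}
\begin{aligned}
\sum_\lambda m_\chi(\lambda)h(\kappa)=I(g)&+\sum_{\substack{t\in\Z\\ t\ne\pm2}}w_t\,c_t(g)\sum_{\substack{y\bmod p\\ y+\bar y\equiv t}}\chi(y)\\
&+\sum_{\substack{n\ge2\\ p\nmid n}}b_n\bigl(\chi(n)+\bar\chi(n)\bigr)g(2\log n),
\end{aligned}
\end{equation}
where
\begin{align*}
I(g)={}&-\frac{\varphi(D)(p+1)}{12}\int_{-\infty}^\infty\frac{g'(u)}{\sinh(u/2)}\,du+a_0g(0)\\
&-a_1\int_0^\infty\log\Bigl(\sinh\frac u2\tanh\frac u4\Bigr)g'(u)\,du.
\end{align*}
The numbers $a_0,a_1,w_t,b_n$ are independent of $\chi$ and $g$. We have $a_0\ll\log p$, $a_1\ll1$, and $w_t\ll1$ for $|t|\le1$. If $|t|\ge3$, $p\nmid t^2-4$, and $\bigl(\frac{t^2-4}q\bigr)=-1$ for every prime $q\mid D$, then
\begin{equation}\label{wt}
w_t=\frac{(-2)^{\omega(D)}}{\sqrt{t^2-4}}\sum_{df^2=t^2-4}h_d\log\epsilon_d .
\end{equation}
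\end{theorem}

We sort the terms of \eqref{tf} by their class in $G$. For $x\in G$, let
$$B_x(g)=\sum_{y\in x}\Bigl\{\sum_{\substack{t\equiv y+\bar y\\ t\ne\pm2}}w_tc_t(g)+\Bigl(\sum_{\substack{n\ge2\\ n\equiv y}}+\sum_{\substack{n\ge2\\ n\equiv\bar y}}\Bigr)b_ng(2\log n)\Bigr\},$$
where $y$ runs over the two residues in the class $x$. The right side of \eqref{tf} is then
$$S_\chi(g)=I(g)+\sum_{x\in G}\chi(x)B_x(g).$$
We take this as the definition of $S_\chi(g)$ for $\chi=1$ as well. Since $B_x=B_{x^{-1}}$, orthogonality gives
\begin{equation}\label{inversion}
\frac1M\sum_\chi\chi(x)S_\chi(g)=B_x(g)\qquad(x\ne1).
\end{equation}

\begin{lemma}\label{weyl}
For $\chi\ne1$ and $V\ge1$ we have $\sum_{|\kappa|\le V}m_\chi(\lambda)\ll pV^2$.
\end{lemma}

\begin{proof}
Fix an even smooth function $f\ge0$ of integral $1$, supported in $[-1,1]$, whose Fourier transform is nonnegative. Take $g(u)=Vf(Vu)$. Then $h\ge0$ on the real and imaginary axes, and $h(\kappa)\ge\cos1$ for $|\kappa|\le V$. The terms of \eqref{tf} with $|t|\ge3$ or $n\ge2$ vanish. The terms with $|t|\le1$ are $O(1)$, and $I(g)\ll pV^2$.
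\end{proof}

\section{Relations among the traces of diamond operators}

From now on we assume \eqref{range}, with $C$ sufficiently large in terms of $D$ and $\varepsilon$. Then $W\ge C$ and $p\ge C^2$, so both are large. Put
$$\eta=\frac\varepsilon6,\qquad X=p^{1/2+3\eta},\qquad Z=p+T,\qquad J=\Bigl\lfloor\frac{\eta W\log p}{24}\Bigr\rfloor.$$
By \eqref{range},
\begin{equation}\label{J}
20\log Z\le J\le p.
\end{equation}

Let $\cX$ be the set of $x\in G$ which generate a subgroup of index at most $p^\eta$. Note that $1\notin\cX$. Let $\cB$ be the set of classes of residues $y$ such that $y+\bar y\equiv t$ for some $|t|\le X$, or $y\equiv\pm n^{\pm1}$ for some $1\le n\le X$. Then
\begin{equation}\label{badsize}
|\cB|\le5X.
\end{equation}

\subsection{Hyperbolic components}

Call an integer $t\in[p^{1/2+\eta},p^{1/2+2\eta}]$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\bigl(\frac{t^2-4}q\bigr)=-1$ for every prime $q\mid D$;
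\item[(b)] $t\equiv y+\bar y\pmod p$ for a residue $y$ whose class $x(t)$ lies in $\cX$;
\item[(c)] this residue satisfies $y\not\equiv\pm n^{\pm1}$ for $1\le n\le X$.
\end{enumerate}
The class $x(t)$ is determined up to inversion, and we fix either choice.

\begin{lemma}\label{isolate}
Let $g$ be supported in $|u|\le(1+5\eta)\log p$. If $x\notin\cB$, then $B_x(g)=0$. If $t$ is admissible, then
$$B_{x(t)}(g)=2w_t\,g(u(t))\qquad\text{and}\qquad|2w_t|\ge1/p.$$
\end{lemma}

\begin{proof}
Only terms with $|t|\le X$ or $n\le X$ contribute to $B_x(g)$, which gives the first statement. Let $t$ be admissible. By (c), no term indexed by $n$ contributes to $B_{x(t)}(g)$. Since $2X<p$, the only integers of size at most $X$ congruent to $\pm t$ are $\pm t$. Formula \eqref{wt} applies to both and shows that $w_{-t}=w_t$. Its term $f=1$ gives $|w_t|\ge1/(2t)$.
\end{proof}

\begin{lemma}\label{many}
There are admissible integers $t_1<\dots<t_k$ with
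$$k\ge\frac{\eta W\log p}{150D}$$
such that the numbers $u_i=u(t_i)$ satisfy $u_{i+1}-u_i\ge24/W$.
\end{lemma}

\begin{proof}
Condition (a) holds on some residue class $t_0$ modulo $D$. Indeed, for $q=2$ it holds when $t$ is odd, and for odd $q$ it holds on $(q-1)/2$ classes. Let $p^{1/2+\eta}\le Y\le\frac12p^{1/2+2\eta}$, and let $P$ be the set of $t\in[Y,2Y]$ with $t\equiv t_0\pmod D$.

Weil's bound \cite{We} states that
$$\Bigl|\sum_{y\not\equiv0}\psi(y)e^{2\pi ia(y+\bar y)/p}\Bigr|\le2\sqrt p$$
for every Dirichlet character $\psi$ modulo $p$ and every $a\not\equiv0$. Expanding the indicator function of the progression $P$ in additive characters, we find that
$$\sum_{t\in P}\ \sum_{y+\bar y\equiv t}\psi(y)=\mathbf 1_{\psi=1}\frac{p-1}p|P|+O(\sqrt p\log p).$$
For $j\mid M$, average this over the characters of $G$ with $\psi^j=1$. The number of pairs $(t,y)$ with $t\in P$ and $y+\bar y\equiv t$, for which the class of $y$ lies in the subgroup of index $j$, is thus
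$$\frac{p-1}{pj}|P|+O(\sqrt p\log p).$$
The case $j=1$ shows that $y+\bar y\equiv t$ is soluble for $(\frac12+o(1))|P|$ values of $t\in P$, as $p\to\infty$. The sum over the $p^{o(1)}$ divisors $j>p^\eta$ is $o(|P|)$. Hence (a) and (b) hold for $(\frac12+o(1))|P|$ values.

If (c) fails, then $n^2\mp tn+1=sp$ with $n\le X$ and $|s|\le3p^{6\eta}$. Here $n$ divides the nonzero integer $sp-1$, and $t$ is determined by $s$ and $n$. So (c) fails for $O(p^{7\eta})=o(|P|)$ values. It follows that $[Y,2Y]$ contains at least $Y/(3D)$ admissible integers.

List them in increasing order, and keep every $\lceil24Y/W\rceil$-th one, starting with the first. Since $W\le Y$, at least $W/(75D)$ are kept. Since $u'(t)\ge2/t$, their images under $u$ are $24/W$ apart. Finally, let $Y=4^jp^{1/2+\eta}$ with $0\le j\le\frac12\eta\log p$. Images coming from different $j$ are at least $2\log2$ apart.
\end{proof}

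\subsection{Test functions}

We need functions $g_i$ which separate the lengths $u_i$, and whose transforms are exponentially small on the spectrum outside $[T,T+W]$.

\begin{lemma}\label{test}
There are functions $g_1,\dots,g_k$ as in Section 2, supported in $|u|\le(1+5\eta)\log p$, such that
\begin{equation}\label{dominant}
g_i(u_i)=1,\qquad\sum_{l\ne i}|g_i(u_l)|\le\frac25,
\end{equation}
and such that their transforms $h_i$ satisfy, for every $\chi\ne1$,
\begin{equation}\label{tail}
\sum_{\kappa\notin[T,T+W]}m_\chi(\lambda)|h_i(\kappa)|\ll Z^{-15}e^{-J}.
\end{equation}
The sum includes any exceptional eigenvalues.
\end{lemma}

\begin{proof}
Put $w=W/4$, $a=3/w$, $T_0=T+W/2$ and $L=\eta\log p$, so that $2Ja\le L$. Let
$$K(r)=\Bigl(\frac{\sin ar}{ar}\Bigr)^{2J},\qquad A=\int_{-\infty}^\infty K(r)\,dr.$$
We have $K(r)\ge2/3$ for $|ar|\le J^{-1/2}$, and hence $A\ge J^{-1/2}$. Define
$$g_0(u)=\Bigl(\frac{\sin(wu/2)}{wu/2}\Bigr)^2\cdot\frac1A\int_{-\infty}^\infty K(r)e^{-iru}\,dr.$$
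The second factor is even, is supported in $[-2Ja,2Ja]$, is at most $1$ in absolute value, and equals $1$ at $u=0$. Thus $g_0$ is even and supported in $[-L,L]$, with $g_0(0)=1$ and $|g_0(u)|\le4/(wu)^2$. Its transform is
$$h_0(r)=\frac{2\pi}A\int_{-w}^wK(r-s)\Bigl(1-\frac{|s|}w\Bigr)\frac{ds}w.$$
Suppose that $|\Im r|\le\frac12$ and $\rho=|\Re r|\ge2w$. In this integral $|r-s|\ge\rho/2$ and $|\sin a(r-s)|\le e^{a/2}$. Therefore
\begin{equation}\label{h0}
|h_0(r)|\le2\pi\sqrt J\,e^{L/2}\Bigl(\frac{2w}{3\rho}\Bigr)^{2J}\ll p\,9^{-J}\Bigl(\frac{2w}\rho\Bigr)^4.
\end{equation}

For $1\le j\le k$, put
$$g_j(u)=g_0(u-u_j)e^{-iT_0(u-u_j)}+g_0(u+u_j)e^{iT_0(u+u_j)}.$$
This function is even, and its transform is
$$h_j(r)=e^{iru_j}h_0(r-T_0)+e^{-iru_j}h_0(r+T_0),$$
which decays like $|r|^{-2J}$ in horizontal strips. Since $L<u_j\le(1+4\eta)\log p$, the support of $g_j$ is as stated, and $g_j(u_j)=1$. For $l\ne j$, Lemma \ref{many} gives
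$$|g_j(u_l)|=|g_0(u_l-u_j)|\le\frac1{9(l-j)^2}.$$
As $\pi^2/27<2/5$, this proves \eqref{dominant}.

Let $\kappa\notin[T,T+W]$, and put $\rho=|\Re\kappa-T_0|$. Then $|\Re\kappa+T_0|\ge\rho\ge2w$ and $|e^{\pm i\kappa u_j}|\le p$. By \eqref{h0},
$$|h_j(\kappa)|\ll p^29^{-J}(2w/\rho)^4.$$
By Lemma \ref{weyl}, the eigenvalues with $2^\nu\le\rho/(2w)<2^{\nu+1}$ have total multiplicity $O(4^\nu pZ^2)$. Summing over $\nu\ge0$, we see that the left side of \eqref{tail} is $O(Z^59^{-J})$. Now use $9>e^2$ and \eqref{J}.
\end{proof}

\subsection{The vectors of traces}

Let $\cS$ be the set of eigenvalues counted by $R(T,W)$. For $x\in G$, form the vector
$$v(x)=\Bigl(\bigl(\operatorname{tr}_\lambda\langle x\rangle\bigr)_{\lambda\in\cS},\ \bigl(\chi(x)\bigr)_{\chi^2=1}\Bigr).$$
It has one coordinate for each \emph{distinct} eigenvalue in $\cS$. It has at most two further coordinates, which account for the characters left out of $E_\lambda$. By Lemma \ref{weyl}, its Euclidean length is $O(p^2Z^2)$, so that
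\begin{equation}\label{height}
\|v(x)\|\le Z^5.
\end{equation}
Let $U$ be the complex span of the vectors $v(x)$ with $x\in\cX$.

\begin{theorem}\label{relations}
There is a subspace $U_0$ of codimension $k$ in $U$ such that every vector $v(x)$ with $x\in\cX\setminus\cB$ lies within distance $e^{-J}$ of $U_0$.
\end{theorem}

\begin{proof}
Define a linear map $\Phi=(\Phi_1,\dots,\Phi_k):U\to\C^k$ by
$$\Phi_i(v)=\frac1M\Bigl(\sum_{\lambda\in\cS}v_\lambda h_i(\kappa)+\sum_{\chi^2=1}v_\chi S_\chi(g_i)\Bigr).$$
By \eqref{diamond} and Theorem \ref{stf},
$$\Phi_i(v(x))=\frac1M\sum_\chi\chi(x)S_\chi(g_i)-\frac1M\sum_{\chi^2\ne1}\chi(x)\sum_{\kappa\notin[T,T+W]}m_\chi(\lambda)h_i(\kappa).$$
Hence \eqref{inversion} and \eqref{tail} give
\begin{equation}\label{approx}
\Phi_i(v(x))=B_x(g_i)+O(Z^{-15}e^{-J})\qquad(x\in\cX).
\end{equation}

Put $e_l=v(x(t_l))/(2w_{t_l})\in U$ for $1\le l\le k$. By Lemma \ref{isolate}, \eqref{height} and \eqref{approx},
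$$\|e_l\|\le Z^6,\qquad\Phi_i(e_l)=g_i(u_l)+O(Z^{-14}).$$
Let $Q$ be the matrix $(\Phi_i(e_l))$. Since $k\le p$, it follows from \eqref{dominant} that the absolute row sums of $Q-1$ are at most $\frac12$. So $Q$ is invertible, and $Q^{-1}$ has norm at most $2$ for the maximum norm on $\C^k$. In particular $\Phi$ is onto, and $U_0=\ker\Phi$ has codimension $k$.

Let $x\in\cX\setminus\cB$. By Lemma \ref{isolate} and \eqref{approx}, the coordinates $z_l$ of $Q^{-1}\Phi(v(x))$ are $O(Z^{-15}e^{-J})$. The vector $v(x)-\sum_lz_le_l$ belongs to $U_0$, and
$$\Bigl\|\sum_lz_le_l\Bigr\|\ll kZ^{-9}e^{-J}\le Z^{-8}e^{-J}.$$
Since $Z$ is large, the theorem follows.
\end{proof}

\section{Proof of the Main Theorem}

So far we know only that $\dim U\ge k$, which is no better than \eqref{trivial}. We now use the integrality of the multiplicities.

Let $\zeta=e^{2\pi i/M}$. For $a\in(\Z/M\Z)^\times$, let $\sigma_a$ be the automorphism of $\mathbb Q(\zeta)$ with $\sigma_a\zeta=\zeta^a$. Since each $m_\chi(\lambda)$ is a rational integer, the coordinates of $v(x)$ lie in $\Z[\zeta]$, and
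\begin{equation}\label{galois}
\sigma_av(x)=v(x^a).
\end{equation}
No Galois action on Maass forms is involved here: \eqref{galois} is immediate from \eqref{diamond}.

\begin{lemma}\label{orbit}
Let $x\in\cX$. Then $x^a\in\cX$ for every $a\in(\Z/M\Z)^\times$, and the proportion of $a$ for which $x^a\in\cB$ is at most $1/(2W)$.
\end{lemma}

\begin{proof}
Let $n\ge Mp^{-\eta}$ be the order of $x$. As $a$ varies, $x^a$ runs uniformly over the $\varphi(n)$ generators of the subgroup generated by $x$. Since $p$ is large, $\varphi(n)\ge p^{1-2\eta}$. By \eqref{badsize}, the proportion in question is at most $5p^{-1/2+5\eta}$. This is at most $1/(2W)$ because $W\le p^{1/2-6\eta}$.
\end{proof}

\begin{theorem}\label{norm}
The dimension $r$ of $U$ satisfies
$$\Bigl(k-\frac r{2W}\Bigr)J\le6r\log Z.$$
\end{theorem}

\begin{proof}
Choose $x_1,\dots,x_r\in\cX$ such that $v(x_1),\dots,v(x_r)$ is a basis of $U$. For $a\in(\Z/M\Z)^\times$, let $V_a$ be the matrix with columns $v(x_1^a),\dots,v(x_r^a)$. Choose a nonzero $r\times r$ minor $\delta$ of $V_1$. Then $\delta\in\Z[\zeta]$, and by \eqref{galois} the corresponding minor of $V_a$ is $\sigma_a\delta$.

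Let $b(a)$ be the number of $j$ with $x_j^a\in\cB$. The span of $U_0$ and of these $b(a)$ columns has dimension at most $r-k+b(a)$. By Theorem \ref{relations}, every column of $V_a$ is within $e^{-J}$ of this span. So $V_a$ differs from a matrix of rank at most $r-k+b(a)$ by a matrix of operator norm at most $\sqrt r\,e^{-J}$. Consequently at least $k-b(a)$ of the $r$ singular values of $V_a$ are at most $\sqrt r\,e^{-J}$.

Since $r\le p$, it follows from \eqref{height} that every singular value is at most $\sqrt r\,Z^5\le Z^6$. By the Cauchy--Binet formula, a maximal minor is bounded in absolute value by the product of the singular values. Hence
$$|\sigma_a\delta|\le Z^{6r}e^{-J(k-b(a))},$$
which remains true when $b(a)\ge k$.

As $\delta$ is a nonzero algebraic integer, $\prod_a|\sigma_a\delta|\ge1$. By Lemma \ref{orbit}, the mean of $b(a)$ is at most $r/(2W)$. Taking logarithms and averaging over $a$ gives the stated inequality.
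\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r\le kW$, then Theorem \ref{norm} gives $r\ge kJ/(12\log Z)$. In all cases, therefore,
$$r\ge\min\Bigl(kW,\frac{kJ}{12\log Z}\Bigr).$$
We have $k\ge\eta W\log p/(150D)$ by Lemma \ref{many}, and $J\ge\eta W\log p/48$. Since $\log Z\ge\log p$, it follows that
$$r\ge2c\,\frac{W^2(\log p)^2}{\log Z}$$
with $c>0$ depending only on $D$ and $\varepsilon$, and not on $C$. By \eqref{range}, the right side is at least $4$ when $C$ is large.

By \eqref{diamond}, the part of $v(x)$ indexed by $\cS$ is a linear combination of the vectors $(m_\chi(\lambda))_{\lambda\in\cS}$ with $\chi^2\ne1$. So the matrix $(m_\chi(\lambda))$ has rank at least $r-2\ge r/2$. This rank is at most $|\cS|=R(T,W)$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first check that, for a suitable $D$, every $\lambda$ with $E_\lambda\ne0$ is a cuspidal eigenvalue of $\Gamma$.

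In cases (1) and (2), take $D=1$. Case (1) is then clear. In case (2), write the even character $\chi$ as $\psi^2$, with $\psi$ a Dirichlet character modulo $p$. The twist by $\bar\psi$ of a newform in $E_\lambda(\chi)$ is a newform of level $p^2$ with trivial nebentypus and the same eigenvalue; see \cite[Lemma 1.4]{BLS}. It is in particular a cusp form for $\Gamma_0(N)$.

In case (3), let $D$ be the discriminant of the algebra. The automorphic representation of a newform in $E_\lambda(\chi)$ is an unramified twist of the Steinberg representation at each prime dividing $D$. By the Jacquet--Langlands correspondence \cite[\S16]{JL}, it transfers to the quaternion algebra. The transfer is an unramified character at those primes and is unchanged at all other places. By strong approximation it gives an eigenfunction for $\Gamma$ with eigenvalue $\lambda$.

It remains to bound $R(0,T)$. In the first range this is Theorem \ref{main} for the interval $[0,T]$. In the second range, put $W=p^{1/2-\varepsilon}$. Then $[0,T]$ contains $\gg T/W$ disjoint closed intervals of length $W$. Each satisfies \eqref{range} when $p$ is large, because $\log T\le W$. By Theorem \ref{main}, each contributes $\gg W^2/\log T$ distinct eigenvalues.
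\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. \textbf{155} (1977), 249--276.

\bibitem{BLS} A. R. Booker, M. Lee and A. Str\"ombergsson, \emph{Twist-minimal trace formulas and the Selberg eigenvalue conjecture}, J. London Math. Soc. \textbf{102} (2020), 1067--1134; arXiv:1803.06016.

\bibitem{BS} A. R. Booker and A. Str\"ombergsson, \emph{Numerical computations with the trace formula and the Selberg eigenvalue conjecture}, J. Reine Angew. Math. \textbf{607} (2007), 113--161.

\bibitem{Ca} P. Cartier, \emph{Some numerical computations relating to automorphic functions}, in Computers in Number Theory, Academic Press, 1971, 37--48.

\bibitem{CL} J. B. Conrey and X.-J. Li, \emph{On the trace of Hecke operators for Maass forms for congruence subgroups}, arXiv:math/9907197.

\bibitem{Hu} P. Humphries, \emph{Spectral multiplicity for Maa\ss{} newforms of non-squarefree level}, arXiv:1502.06885.

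\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic Forms on $GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem{La} M. Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{Li} X.-J. Li, \emph{On the trace of Hecke operators for Maass forms for congruence subgroups II}, arXiv preprint, 2001.

\bibitem{Sa1} P. Sarnak, \emph{Letter to Z. Rudnick}, October 2002.

\bibitem{Sa2} P. Sarnak, \emph{Spectra of hyperbolic surfaces}, Bull. Amer. Math. Soc. \textbf{40} (2003), 441--478.

\bibitem{St} F. Str\"omberg, \emph{Newforms and spectral multiplicities for $\Gamma_0(9)$}, arXiv:1106.5741.

\bibitem{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
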